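\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\perp\mkern-9.5mu\perp}
\allowdisplaybreaks

\title{\bf\Large Proximal Data Fusion for Long-Term Causal Effects\\ without Internal or External Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identification of a long-term causal effect from a confounded observational sample and a second sample that records only a short-term outcome. The proximal data fusion theorem of Ghassami et al.\ requires the second sample to be unconfounded (internal validity) and representative (external validity). We show that either requirement, and even both, can be removed when the second sample also records a sufficiently informative proxy of the latent confounder. We give three approaches. The first contains the earlier theorem as a special case and needs only one kind of validity. The second needs neither, and allows the outcome mechanisms of the two samples to differ. The third needs neither, allows arbitrary treatment assignment in the second sample, and uses no outcome bridge function. Each approach comes with a converse. For a confounder with $k$ values, we give an observable rank condition that is necessary and sufficient for identifying the counterfactual laws at nondegenerate distributions. We also show that the effect is generically identified without either kind of validity if and only if the proxy has at least $2k-1$ values.
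\end{abstract}

\section{Introduction}

Long-term outcomes are usually available only in observational records, where treatment is confounded. \citet{athey} proposed to remove this confounding with the help of a short experiment. Their approach generally fails if a latent variable affects both the treatment and the long-term outcome directly. \citet{ghassami} and \citet{imbens} allow such a variable, by extending proximal causal inference \citep{miao} to two samples.

The main results of these papers place two demands on the second sample. Its treatment must be unconfounded, and its subjects must be exchangeable with the target population given observed covariates. Both demands are strong. Volunteers differ from the general population in unrecorded ways, participants ignore their assignments, and many short-term samples are not experiments at all. We therefore ask: \emph{Can a second sample identify a long-term effect when it is itself confounded and comes from a different population?}

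Our first approach uses any comparison of two groups with the same distribution of the confounder. It covers a trial with noncompliance in a different population, and a confounded study in the same population. One choice of comparison recovers Theorem~4 of \citet{ghassami}, with no additional data.

Our second and third approaches remove both validity assumptions. They use a proxy that is measured in the same way in both samples and that influences treatment in the observational sample. The third approach, Theorem~\ref{thm:moment}, is our main result. A sequence of linear integral equations recovers the moments of the latent odds of belonging to the second sample, and these odds then serve as an adjustment variable.

The extra proxy information is the price of these results, and we show that some price must be paid. Theorem~\ref{thm:nec} proves that the validity assumptions cannot simply be deleted, and gives a converse for each approach. Theorems~\ref{thm:rank} and~\ref{thm:threshold} determine the price for a confounder with $k$ values: the proxy needs $2k-1$ values, in place of the $k$ required when both validity assumptions hold.

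The closest earlier result is in Appendix~E.3 of \citet{imbens}. It weakens external validity, using pre-treatment outcomes and an additional bridge function, but keeps randomization. Its conditions and ours are not nested. \citet{hung} allow latent selection in a surrogate setting, again with a randomized experiment, while \citet{kawato} keeps both kinds of validity. We know of no earlier result for this data structure that dispenses with both.

Several of our ingredients have precedents. Maps between the outcomes of two treatment arms appear in \citet{vuong} and \citet{wu}. \citet{yao} combine a monotone instrument with two pre-treatment proxies. Joint completeness for a treatment and a confounder is due to \citet{tien}, who pairs it with a separate outcome-side proxy. Using the population label as an additional measurement of a latent variable goes back to \citet{hui}; see \citet{hu} and \citet{kuroki} for the spectral method behind this idea, and \citet{iglesias} for proxies observed across domains. The spectral method needs three conditionally independent measurements, which our model does not provide (Remark~\ref{rmk:views}).

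Section~\ref{sec:desc} sets up the problem and Section~\ref{sec:prior} recalls the theorem that we improve. Sections~\ref{sec:bal}--\ref{sec:moment} present the three approaches, Section~\ref{sec:nec} the converses, and Section~\ref{sec:est} estimators. Section~\ref{sec:conc} concludes. Proofs are in the Supplementary Materials.

\section{Problem Description}\label{sec:desc}

Write $A\in\{0,1\}$ for the treatment, $M$ and $Y$ for the short-term and long-term outcomes, $U$ for the latent confounder, and $Z$ for its proxy. The label $G=O$ marks the observational domain. The label $G=E$ marks the second domain, which need not be an experiment. Both have positive probability. We put $I_O=I(G=O)$ and $I_E=I(G=E)$, and abbreviate these events to $O$ and $E$ when conditioning.

The vector $D$ collects $G$, the proxy $Z$ wherever it is recorded, and any other recorded design variables, such as a random assignment. We observe i.i.d.\ copies of $V=(D,A,M,I_OY)$. All variables take values in standard Borel spaces. Potential outcomes satisfy consistency, and $Y^{(0)}$, $Y^{(1)}$ and all bridge functions are square-integrable.

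All identification statements are conditional on the value of observed covariates $X$, which we suppress. Marginal effects follow by averaging over $X$ in the observational domain. Fix $a\in\{0,1\}$ and define
\[
\theta_a=\E[Y^{(a)}\mid O],\qquad \mu_a(U)=\E[Y^{(a)}\mid U,O].
\]
The average treatment effect is $\theta_{\rm ATE}=\theta_1-\theta_0$. The effect on the treated is $\theta_{\rm ETT}=(\E[Y\mid O]-\theta_0)/p(A=1\mid O)$.

\begin{assumption}[Latent Exchangeability and Exclusion]\label{as:exch}
For $b\in\{0,1\}$, $\{M^{(b)},Y^{(b)}\}\ind\{A,D\}\mid\{U,O\}$ and $p(A=b,G=O\mid U)>0$ almost surely. Moreover, $M\ind D\mid\{U,A,E\}$.
\end{assumption}

\begin{assumption}[Completeness]\label{as:comp}
For $b\in\{0,1\}$ and square-integrable $\xi$, $\E[\xi(U)\mid Z,A=b,O]=0$ implies $\xi(U)=0$ almost surely.
\end{assumption}

\begin{assumption}[Latent Transportability]\label{as:trans}
$M\ind G\mid\{U,A\}$.
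\end{assumption}

Assumption~\ref{as:trans} conditions on $U$, so it allows selection into the second domain to depend on $U$. It is not needed in Section~\ref{sec:shared}.

\section{\citet{ghassami} Approach}\label{sec:prior}

The proximal approach of \citet{ghassami} assumes, for $b\in\{0,1\}$,
\[
\underbrace{A\ind\{M^{(b)},Y^{(b)}\}\mid E}_{\text{internal validity}},\qquad\qquad
\underbrace{G\ind\{M^{(b)},Y^{(b)}\}}_{\text{external validity}}.
\]
It uses an outcome bridge function, that is, a solution of
\begin{equation}\label{eq:h}
\E[Y-h(M,a)\mid Z,A=a,O]=0.
\end{equation}

\begin{theorem}[Ghassami et al., Theorem 4 and its ATE version]\label{thm:prior}
Suppose that $A\ind\{M^{(b)},Y^{(b)}\}\mid\{U,G\}$ for each $b$ and that $Z\ind\{M,Y\}\mid\{U,A,O\}$. Suppose also that positivity, Assumption~\ref{as:comp}, internal validity and external validity hold. If $h$ solves \eqref{eq:h}, then $\theta_a=\E[h(M,a)\mid A=a,E]$.
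\end{theorem}

\noindent{\bf Discussion of the validity assumptions.}
Equation~\eqref{eq:h} ensures that $h(M^{(a)},a)$ has conditional mean $\mu_a(U)$ given $U$. However, $M^{(a)}$ is missing for units with $A=1-a$. The two validity assumptions let the experiment stand in for these units. We instead look for a function $h(\cdot,1-a)$ of the outcome that these units \emph{do} have, with the same mean. The target is then $\E[h(M,A)\mid O]$. The second domain is used only to calibrate one arm against the other, and a biased sample can do that.

\section{Approach 1: Balanced-Comparison Data Fusion}\label{sec:bal}

Let $S$ be an event of positive probability and $R$ a binary variable, both determined by $(D,A)$. Let $C$ be a function of $D$.

\begin{assumption}[Balance]\label{as:bal}
$R\ind U\mid\{C,S\}$ and $0<p(R=1\mid C,S)<1$.
\end{assumption}

Define $\delta(U,C)=p(A=1\mid U,C,R=1,S)-p(A=1\mid U,C,R=0,S)$. A \emph{contrast} is a function $\Delta(U)=\varphi(U,1)-\varphi(U,0)$ with $\varphi(U,A)$ square-integrable.

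\begin{assumption}[Relevance]\label{as:rel}
If a contrast satisfies $\E[\delta(U,C)\Delta(U)\mid C,S]=0$, then $\E[\Delta(U)\mid A=1-a,O]=0$ whenever this mean exists.
\end{assumption}

This is a weak form of completeness of $C$ for $U$, weighted by the response of treatment to $R$. It asks only that one mean of $\Delta$ vanish, rather than $\Delta$ itself.

\begin{theorem}\label{thm:bal}
Under Assumptions~\ref{as:exch}--\ref{as:rel}, if $h$ solves \eqref{eq:h} and
\begin{equation}\label{eq:bal}
\E[h(M,A)\mid C,R=1,S]=\E[h(M,A)\mid C,R=0,S],
\end{equation}
then $\theta_a=\E[h(M,A)\mid O]$.
\end{theorem}

A solution exists whenever, in each arm, some function of $M$ has conditional mean $\mu_a(U)$ given $U$. It need not be unique.

\begin{example}[No external validity]
Let $S=\{G=E\}$, let $R$ be the random assignment in a trial, and let $C$ be a baseline proxy recorded in the trial. Balance holds by design, however the participants were selected. The proxy $C$ may differ from $Z$. Compliance may depend on $U$ and need not be monotone.
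\end{example}

\begin{example}[No internal validity]
Let $S$ be the whole sample, $R=I_O$ and $C=Z$. Balance states that $G\ind U\mid Z$. Treatment may be confounded in both domains, and $\delta$ is the difference between the two assignment rules.
\end{example}

When both kinds of validity hold, our additional conditions are automatic.

\begin{proposition}\label{prop:nest}
Under the hypotheses of Theorem~\ref{thm:prior}, take $S=\{G=O\}\cup\{G=E,A=a\}$, $R=I_O$ and $C$ constant. There is a law with the same observed distribution and the same $\theta_a$ that satisfies Assumptions~\ref{as:exch}--\ref{as:rel}. Equation~\eqref{eq:bal} is solved by a constant $h(\cdot,1-a)$, and Theorem~\ref{thm:bal} gives the formula of Theorem~\ref{thm:prior}.
\end{proposition}

\section{Approach 2: Shared-Proxy Data Fusion}\label{sec:shared}

We now suppose that no balanced comparison is available. The domains are linked through the way the proxy is generated.

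\begin{assumption}[Shared Proxy]\label{as:shared}
$Z$ is recorded in both domains and $Z\ind G\mid U$. The selection odds $\rho(U)=p(G=E\mid U)/p(G=O\mid U)$ are bounded.
\end{assumption}

The function $\rho$ is unknown. Assumption~\ref{as:shared} gives, for every integrable $\xi$,
\begin{equation}\label{eq:shift}
\E[I_E\,\xi(U)\mid Z]=\E[I_O\,\rho(U)\xi(U)\mid Z].
\end{equation}

\begin{assumption}[Joint Completeness]\label{as:joint}
For square-integrable $\varphi$, $\E[\varphi(U,A)\mid Z,O]=0$ implies $\varphi(U,A)=0$ almost surely.
\end{assumption}

This strengthens Assumption~\ref{as:comp} and concerns only the observational domain. It requires $Z$ to be associated with treatment given $U$, as in the proxy graph of \citet{ghassami}. It does not require $Z$ to be an instrument. Example~\ref{ex:logit} verifies it for a scalar proxy. In this section, the following condition is enough.

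\begin{assumption}[Pooled Relevance]\label{as:pool}
$Z$ is recorded in both domains. If $\varphi$ is square-integrable and $\E[\varphi(U,A,G)\mid Z]=0$, then $\E[\varphi(U,1,O)-\varphi(U,0,O)\mid A=1-a,O]=0$ whenever this mean exists.
\end{assumption}

\begin{theorem}\label{thm:shared}
Under Assumptions~\ref{as:exch}, \ref{as:comp} and~\ref{as:pool}, if $(h,\tilde h)$ solves \eqref{eq:h} and
\begin{equation}\label{eq:shared}
\E[I_O\,h(M,A)-I_E\,\tilde h(M,A)\mid Z]=0,
\end{equation}
then $\theta_a=\E[h(M,A)\mid O]$. Assumption~\ref{as:pool} holds, in particular, if Assumptions~\ref{as:shared} and~\ref{as:joint} hold and $A\ind Z\mid\{U,E\}$.
\end{theorem}

Both selection and treatment in the second domain may depend on $U$, whose dimension is unrestricted. Assumption~\ref{as:trans} is not used, so the two domains may even record different short-term outcomes. Under Assumption~\ref{as:shared}, identity \eqref{eq:shift} shows that $(h,\tilde h)$ is a solution whenever $\E[h\mid U,A,O]=\mu_a(U)$ and $\E[\tilde h\mid U,A,E]=\mu_a(U)/\rho(U)$.

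\section{Approach 3: Moment-Bridge Data Fusion}\label{sec:moment}

Our third approach places no restriction on $p(A=1\mid U,Z,E)$ and does not require a solution of \eqref{eq:h}. Its bridge functions do not involve $Y$.

\begin{assumption}[Moment Bridges]\label{as:chain}
With $f_0=1$, there exist functions $f_1,f_2,\ldots$ such that
\begin{equation}\label{eq:chain}
\E[I_O\,f_{j+1}(M,A)\mid Z]=\E[I_E\,f_j(M,A)\mid Z],\qquad j\ge0.
\end{equation}
\end{assumption}

\begin{assumption}[Selection Index]\label{as:index}
$\mu_a(U)$ is a function of $\rho(U)$.
\end{assumption}

Assumption~\ref{as:chain} is a property of the observed distribution. Assumption~\ref{as:index} holds for every outcome if $\rho$ is injective, for instance if $U$ is scalar and participation is strictly monotone in $U$. Thus this approach relies on the populations being different.

\begin{theorem}\label{thm:moment}
Under Assumptions~\ref{as:exch}, \ref{as:trans}, \ref{as:shared}, \ref{as:joint} and~\ref{as:chain},
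\begin{equation}\label{eq:moments}
\E[\rho(U)^j\mid Z,A,G]=\E[f_j(M,A)\mid Z,A,G],\qquad j\ge0.
\end{equation}
Hence the conditional law $F(\cdot\mid Z,A)$ of $\rho(U)$ given $(Z,A,O)$ is identified. If Assumption~\ref{as:index} also holds, then the equation
\begin{equation}\label{eq:gamma}
\E[Y\mid Z,A=a,O]=\int\gamma(r)\,F(dr\mid Z,a)
\end{equation}
has an almost surely unique square-integrable solution $\gamma$, and
\[
\theta_a=\E\Big[\int\gamma(r)\,F(dr\mid Z,A)\ \Big|\ O\Big].
\]
\end{theorem}

\begin{example}\label{ex:logit}
Let $U$ have any law on $[0,1]$. With independent standard normal errors, let
\begin{align*}
Z&=U+\epsilon_Z,& \operatorname{logit}p(G=E\mid U,Z)&=\kappa_0+\kappa_1U,\\
M^{(b)}&=\tau_b+\omega_bU+\sigma_b\epsilon_b,& \operatorname{logit}p(A=1\mid U,Z,O)&=\beta_0+\beta_1U+\beta_2Z,
\end{align*}
where $\kappa_1,\omega_0,\omega_1,\beta_1,\beta_2$ are nonzero. Let $Y^{(b)}$ be any square-integrable function of $U$, $M^{(b)}$ and independent noise. Let $p(A=1\mid U,Z,E)$ be arbitrary. Then all hypotheses of Theorem~\ref{thm:moment} hold, although both validity assumptions may fail. The theorem does not use these parametric forms.
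\end{example}

\begin{remark}\label{rmk:views}
Both $Z$ and $G$ may affect $A$, and $A$ affects $M$. Given $U$ alone, $M$ is therefore dependent on $(Z,G)$. Given $(U,A)$, the variables $Z$ and $G$ become dependent. In neither case are $(Z,G,M)$ conditionally independent, as the spectral method would require. Equation~\eqref{eq:chain} avoids the difficulty by solving for both arms at once.
\end{remark}

\begin{remark}
With several secondary domains $E_1,\ldots,E_J$, any of their indicators can replace $I_E$ at each step of \eqref{eq:chain}. The same proof identifies all mixed moments of the $J$ selection odds. Assumption~\ref{as:index} then asks only that $\mu_a$ be a function of this vector.
\end{remark}

\section{Necessity of the Conditions}\label{sec:nec}

A parameter is \emph{not identified} at a law, under a list of assumptions, if another law satisfying that list has the same distribution of $V$ and a different parameter value. Zero probabilities can produce identification for unrelated reasons, so we work away from them. Let $K_{b,g}(\cdot\mid u)$ be the law of the recorded outcomes given $U=u$, $A=b$ and $G=g$.

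\begin{definition}
A law is \emph{interior} if, for some probability measure $\nu$ and some $\eta>0$, the law of $U$ given $(D,A)$ has a $\nu$-density with values in $[\eta,1/\eta]$, and $K_{b,g}(\cdot\mid u)\ge\eta K_{b,g}(\cdot\mid v)$ for all $u,v,b,g$.
\end{definition}

\begin{theorem}\label{thm:nec}
Consider an interior law that satisfies Assumptions~\ref{as:exch} and~\ref{as:comp}, with $\mu_a(U)$ not almost surely constant. In each case below, $\theta_a$ is not identified under these two assumptions together with the assumptions stated to hold.
\begin{itemize}
\item[(a)] Assumption~\ref{as:trans} holds.
\item[(b)] Assumptions~\ref{as:trans} and~\ref{as:bal} hold, and a bounded contrast violates Assumption~\ref{as:rel}.
\item[(c)] Assumption~\ref{as:shared} holds, a bounded function violates Assumption~\ref{as:pool}, and $\mu_a(U)$ is not an affine function of $\rho(U)$.
\item[(d)] Assumptions~\ref{as:trans}, \ref{as:shared}, \ref{as:joint} and~\ref{as:chain} hold, Assumption~\ref{as:index} fails, and the given law has $A\ind G\mid\{U,Z\}$.
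\end{itemize}
\end{theorem}

Part (a) shows that the validity assumptions cannot be deleted with nothing in their place. Part (b) explains why a proxy is needed in the second domain. A randomized trial that records none, and whose external validity is not assumed, identifies $\theta_a$ only if its law of $U$ equals that of the group $\{A=1-a,G=O\}$. Part (d) shows that, in Theorem~\ref{thm:moment}, Assumption~\ref{as:index} is necessary as well as sufficient for identification under every assignment rule in the second domain.

\subsection{An Exact Criterion for a Finite Confounder}

Let $k\ge2$ and $D=(Z,G)$. Let $\mathcal M_k$ consist of the laws satisfying Assumptions~\ref{as:exch}--\ref{as:trans} and~\ref{as:shared} for which:
\begin{itemize}
\item $U$ has support $\{1,\ldots,k\}$;
\item the $k$ laws of $Z$ given $U=u$ are linearly independent;
\item for each $b$, the $k$ laws of $M$ given $(U=u,A=b)$ are linearly independent.
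\end{itemize}
This model imposes neither kind of validity, and it does not impose joint completeness. Consider the linear system
\begin{equation}\label{eq:poly}
\E[(tI_O-I_E)\,r_t(M,A)\mid Z]=Q(t)\,p(G=O\mid Z)\qquad\text{for all }t\in\mathbb R.
\end{equation}
Its unknowns are a real polynomial $Q$ and a polynomial $r_t$ in $t$ whose coefficients are bounded functions of $(M,A)$. A solution is \emph{normalized} if $Q$ and $r_t$ are monic of degrees $k$ and $k-1$.

\begin{definition}
The \emph{rank condition} holds if every solution of \eqref{eq:poly} with $\deg r_t\le k-2$ satisfies $\E[r_t(M,A)\mid Z,A,G]=0$ for all $t$.
\end{definition}

This condition involves only the observed distribution.

\begin{theorem}\label{thm:rank}
Consider a law in $\mathcal M_k$.
\begin{itemize}
\item[(a)] A normalized solution exists. Under the rank condition, every normalized solution has the same $Q$, whose roots are simple and equal to $\rho(1),\ldots,\rho(k)$, and
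\begin{equation}\label{eq:post}
p(U=u\mid Z,A,G)=\frac{\E[r_{\rho(u)}(M,A)\mid Z,A,G]}{Q'(\rho(u))}.
\end{equation}
Moreover, for each $b$, the law of $(Z,A,M^{(b)},Y^{(b)})$ given $G=O$ is identified in $\mathcal M_k$.
\item[(b)] Conversely, suppose that the law is interior, $\rho$ is injective, and the rank condition fails. Then the law of $(Z,A,M^{(0)})$ given $G=O$ is not identified in $\mathcal M_k$.
\end{itemize}
\end{theorem}

Recovering support points as polynomial roots is Prony's classical device; see \citet{lindsay} for its use in mixtures. Here it turns a nonlinear identification problem into a linear one, which yields the exact threshold. We call $p(z\mid u)$, $p(u,g)$ and $p(A=1\mid u,z,g)$ the \emph{design parameters}.

\begin{theorem}\label{thm:threshold}
Let $Z$ take $n_Z\ge k$ values. The following holds for Lebesgue-almost all design parameters.
\begin{itemize}
\item[(a)] If $n_Z\ge2k-1$, then every law in $\mathcal M_k$ with these parameters satisfies the rank condition. Hence $\theta_{\rm ETT}$ and $\theta_{\rm ATE}$ are identified.
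\item[(b)] If $n_Z\le2k-2$, then neither effect is identified at any interior law in $\mathcal M_k$ with these parameters, unless $(\mu_0,\mu_1)\in\mathbb R^{2k}$ lies in one of two hyperplanes that depend only on the design parameters.
\end{itemize}
\end{theorem}

For example, with a binary confounder, a three-valued proxy generically suffices and a binary proxy does not.

\section{Estimation Strategies}\label{sec:est}

The doubly robust construction of proximal inference \citep{cui} extends to the first two approaches. For Approach~1, put $\zeta=(h,m)$, $e(\zeta)=I(S)\{h(M,A)-m(C)\}$ and $T=(I(S),R,C)$, where the true $m(C)$ is the common value in \eqref{eq:bal}. For Approach~2, put $\zeta=(h,\tilde h)$, $e(\zeta)=I_Oh-I_E\tilde h$ and $T=Z$. In both cases, the second bridge equation reads $\E[e(\zeta)\mid T]=0$.

Suppose that square-integrable functions $q(Z)$ and $\lambda(T)$ solve the adjoint equation
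\begin{equation}\label{eq:adj}
\E[I_O\{1-I(A=a)q(Z)\}h'(M,A)]=\E[\lambda(T)e(\zeta')]
\end{equation}
for every square-integrable pair $\zeta'$ with first component $h'$. Define
\[
\Psi(\zeta,q,\lambda)=I_O\big[h+I(A=a)\,q\,(Y-h)\big]-\lambda\,e(\zeta).
\]
We use cross-fitting with a fixed number of folds \citep{dml}. Let $\hat\Psi_i$ be the value at $V_i$ of $\hat\Psi=\Psi(\hat\zeta,\hat q,\hat\lambda)$, fitted outside the fold containing $i$. Set $\hat\theta_a=\sum_{i=1}^n\hat\Psi_i\big/\sum_{i=1}^nI(G_i=O)$.

\begin{proposition}\label{prop:est}
Assume \eqref{eq:adj} and the hypotheses of Theorem~\ref{thm:bal} or~\ref{thm:shared}. For fixed square-integrable $(\hat\zeta,\hat q,\hat\lambda)$,
\[
\E[\hat\Psi]-p(G=O)\theta_a=-\E[I_OI(A=a)(\hat q-q)(\hat h-h)]-\E[(\hat\lambda-\lambda)\,e(\hat\zeta-\zeta)].
\]
Thus the bias vanishes if either $\zeta$ or $(q,\lambda)$ is correct. Suppose further that $\E[\Psi^2]<\infty$ and that, in each fold,
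\[
\|\hat\Psi-\Psi\|_2=o_p(1),\qquad \|\hat\zeta-\zeta\|_2\big(\|\hat q-q\|_2+\|\hat\lambda-\lambda\|_2\big)=o_p(n^{-1/2}).
\]
Then $\hat\theta_a$ is asymptotically linear with influence function $(\Psi-I_O\theta_a)/p(G=O)$.
\end{proposition}

The same proof applies to the marginal parameter if $X$ is appended to every function and conditioning set.

\section{Conclusion and Discussion}\label{sec:conc}

A short-term sample can identify a long-term effect without being randomized or representative. When a balanced comparison is available, Theorem~\ref{thm:bal} applies and extends the earlier proximal result. Otherwise, Theorems~\ref{thm:shared} and~\ref{thm:moment} replace the validity assumptions with conditions on a shared proxy. Those conditions are substantive, and they are not implied by the hypotheses of Theorem~\ref{thm:prior}. In particular, the proxy must be associated with treatment given the confounder.

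Our converses concern interior laws, and the exact rank criterion concerns a finite confounder. We have not derived estimation rates for Theorem~\ref{thm:moment}, which involves a sequence of ill-posed equations, and we do not claim that the estimators of Section~\ref{sec:est} are efficient.

\newpage
\appendix
\begin{center}{\Large\bf SUPPLEMENTARY MATERIALS}\end{center}

\section{Proofs}

\subsection{Proofs of Sections \ref{sec:bal} and \ref{sec:shared}}

\begin{lemma}\label{lem:gap}
Under Assumptions~\ref{as:exch} and~\ref{as:comp}, let $h$ solve \eqref{eq:h}, and put $\varphi(U,b)=\E[h(M,b)\mid U,A=b,O]$. Then
\[
\E[h(M,A)\mid O]-\theta_a=p(A=1-a\mid O)\,\E[\varphi(U,1-a)-\varphi(U,a)\mid A=1-a,O],
\]
and the mean on the right exists.
\end{lemma}

\begin{proof}
By Assumption~\ref{as:exch}, equation \eqref{eq:h} reads $\E[\mu_a(U)-\varphi(U,a)\mid Z,A=a,O]=0$. Completeness and positivity give $\varphi(U,a)=\mu_a(U)$ almost surely, so this function is integrable given $O$. Now subtract $\theta_a=\E[\varphi(U,a)\mid O]$ from $\E[h\mid O]=\E[\varphi(U,A)\mid O]$.
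\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
Assumptions~\ref{as:exch} and~\ref{as:trans} give $\E[h(M,A)\mid U,D,A]=\varphi(U,A)$, with $\varphi$ as in Lemma~\ref{lem:gap}. Let $\Delta$ be its contrast, and let $\pi_r(u,C)=p(A=1\mid U=u,C,R=r,S)$. By balance,
\[
\E[h\mid C,R=r,S]=\int\{\varphi(u,0)+\pi_r(u,C)\Delta(u)\}\,p(du\mid C,S).
\]
Hence \eqref{eq:bal} states that $\E[\delta\Delta\mid C,S]=0$. Assumption~\ref{as:rel} and Lemma~\ref{lem:gap} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nest}]
Here $D$ consists of $G$ and, when $G=O$, of $Z$. Keep the law of $G$ and the law of $(U,Z,A,M,Y)$ given $O$. Redraw the unobserved pair of potential outcomes from its law given $(U,O)$, independently of everything else. In the second domain, draw $U$ from its observational law, draw $A$ independently with its original probability, and draw the potential outcomes from their laws given $(U,O)$.

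The new law satisfies Assumptions~\ref{as:exch}--\ref{as:bal} and has the same $\theta_a$. Under it, $M$ given $(A=b,E)$ has the law of $M^{(b)}$ given $O$. By the two validity assumptions, the same was true of the original law. The observed distribution is therefore unchanged.

Next, $\delta=p(A=1\mid U,O)-a=(-1)^ap(A=1-a\mid U,O)$. Hence
\[
\E[\delta\Delta\mid S]=(-1)^ap(A=1-a\mid O)\,\E[\Delta\mid A=1-a,O],
\]
which proves Assumption~\ref{as:rel}. Finally, \eqref{eq:bal} reads $\E[h(M,A)\mid O]=\E[h(M,a)\mid A=a,E]$. A constant $h(\cdot,1-a)$ solves it, because $p(A=1-a\mid O)>0$. The same equation shows that the two identification formulas agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shared}]
Put $\varphi(U,A,G)=\E[I_Oh-I_E\tilde h\mid U,A,G]$. By Assumption~\ref{as:exch} and \eqref{eq:shared}, $\E[\varphi\mid Z]=0$. Assumption~\ref{as:pool} and Lemma~\ref{lem:gap} give the first claim.

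For the second claim, let $\varphi$ be any square-integrable function with $\E[\varphi\mid Z]=0$, and put $\bar\varphi(U)=\E[\varphi\mid U,E]$. Since $A\ind Z\mid\{U,E\}$, identity \eqref{eq:shift} gives
\[
\E[I_E\varphi\mid Z]=\E[I_E\bar\varphi\mid Z]=\E[I_O\rho\bar\varphi\mid Z].
\]
Thus $\E[\varphi(U,A,O)+\rho(U)\bar\varphi(U)\mid Z,O]=0$. Also $\E[I_O\rho^2\bar\varphi^2]=\E[I_E\rho\bar\varphi^2]<\infty$. Joint completeness and positivity now yield $\varphi(U,1,O)=-\rho(U)\bar\varphi(U)=\varphi(U,0,O)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:moment}}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
By Assumptions~\ref{as:exch} and~\ref{as:trans}, $\E[f_j\mid U,Z,A,G]$ is a function $\varphi_j(U,A)$. We show by induction that $\varphi_j(U,A)=\rho(U)^j$ almost surely. This is clear for $j=0$. If it holds for $j$, then \eqref{eq:chain} and \eqref{eq:shift} give
\[
\E[I_O\varphi_{j+1}(U,A)\mid Z]=\E[I_E\rho(U)^j\mid Z]=\E[I_O\rho(U)^{j+1}\mid Z].
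\]
By joint completeness, $\varphi_{j+1}=\rho^{j+1}$ almost surely given $O$. By positivity, the pooled law of $(U,A)$ is absolutely continuous with respect to its law given $O$. The equality therefore holds in both domains, which completes the induction and proves \eqref{eq:moments}. Since $\rho$ is bounded, these moments determine $F$.

Under Assumption~\ref{as:index}, write $\mu_a=\gamma\circ\rho$. This $\gamma$ solves \eqref{eq:gamma} by Assumption~\ref{as:exch}. If $\tilde\gamma$ is another square-integrable solution, then $I(A=a)(\gamma-\tilde\gamma)(\rho(U))$ has mean zero given $(Z,O)$. Joint completeness and positivity give $\gamma(\rho(U))=\tilde\gamma(\rho(U))$ almost surely. Finally, $\theta_a=\E[\gamma(\rho(U))\mid O]$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:logit}]
Assumptions~\ref{as:exch}, \ref{as:trans}, \ref{as:shared} and~\ref{as:index} hold by construction, with $\rho(u)=e^{\kappa_0+\kappa_1u}$. The square-integrable functions
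\[
f_j(m,b)=\exp\Big\{j\kappa_0+\frac{j\kappa_1(m-\tau_b)}{\omega_b}-\frac{j^2\kappa_1^2\sigma_b^2}{2\omega_b^2}\Big\}
\]
satisfy $\E[f_j\mid U,A]=\rho(U)^j$. By \eqref{eq:shift}, they solve \eqref{eq:chain}.

It remains to prove joint completeness. Write $\varphi=\chi(U)+A\psi(U)$. Both $\chi$ and $\psi$ are square-integrable, because $p(A=1\mid U,O)$ is bounded away from $0$ and $1$. Let $\bar p(du)=e^{-u^2/2}p(du\mid O)$. If $\E[\varphi\mid Z,O]=0$, then by continuity, for all real $z$,
\[
H(z):=\int\frac{e^{zu}\psi(u)}{1+e^{-(\beta_0+\beta_1u+\beta_2z)}}\,\bar p(du)=-\int e^{zu}\chi(u)\,\bar p(du).
\]
The right side is entire. The left side is holomorphic off the disjoint segments
\[
\Gamma_l=\{((2l+1)\pi i-\beta_0-\beta_1u)/\beta_2:\ 0\le u\le1\},\qquad l\in\mathbb Z.
\]
Their complement is connected and contains the real line, so the two sides agree on it.

Put $z(u)=(\pi i-\beta_0-\beta_1u)/\beta_2$. Integrate $z^jH(z)$ around a contour that encloses $\Gamma_0$ and no other segment. Cauchy's theorem, Fubini's theorem and the residue theorem give
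\[
0=\frac{2\pi i}{\beta_2}\int z(u)^je^{z(u)u}\psi(u)\,\bar p(du),\qquad j\ge0.
\]
As $z(u)$ is affine and nonconstant, all moments of the finite complex measure $e^{z(u)u}\psi(u)\bar p(du)$ on $[0,1]$ vanish. Hence $\psi=0$. Uniqueness of Laplace transforms then gives $\chi=0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:nec}}

All converses use one construction. We change the latent variable separately in each arm and domain, and undo the change in the outcome kernels. A signed kernel $L$ acts on functions by $(L\xi)(v)=\int L(v,du)\xi(u)$.

\begin{lemma}\label{lem:pert}
Consider an interior law satisfying Assumption~\ref{as:exch}. Let $L_{b,g}$ be signed kernels on the latent space $\mathcal U$ such that, for all $v$,
\[
L_{b,g}(v,\mathcal U)=0,\qquad |L_{b,g}|(v,\mathcal U)\le\epsilon,\qquad \int\nu(dv)|L_{b,g}|(v,\cdot)\le\epsilon\nu,
\]
where $\epsilon<\eta^2/2$. Put $\Phi_{b,g}=\mathrm{Id}+L_{b,g}$. There is a law $p^*$ that satisfies Assumption~\ref{as:exch}, has the same distribution of $V$, and has
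\begin{equation}\label{eq:pert}
p^*(du\mid D,A)=\E[\Phi_{A,G}(U,du)\mid D,A],\qquad K^*_{b,g}=\Phi_{b,g}^{-1}K_{b,g}.
\end{equation}
It inherits each of Assumptions~\ref{as:comp} and~\ref{as:joint} from the original law. It inherits Assumption~\ref{as:trans} if $L_{b,g}$ does not depend on $g$. Moreover,
\begin{equation}\label{eq:change}
\theta_a^*-\theta_a=\E\big[I(A=1-a)\,\{(L_{1-a,O}-L_{a,O})\Phi_{a,O}^{-1}\mu_a\}(U)\mid O\big].
\end{equation}
\end{lemma}

\begin{proof}
Each $L_{b,g}$ has norm at most $\epsilon$ on bounded functions and, by the Cauchy--Schwarz inequality, on $L^2(\nu)$. Thus $\Phi_{b,g}$ is invertible on both spaces by a Neumann series, and both it and its inverse preserve constants.

The first measure in \eqref{eq:pert} has mass one. Its density differs from the original density by at most $\epsilon/\eta<\eta/2$, so it is bounded and bounded away from zero. The second also has mass one. It is nonnegative because, for every measurable set $B$,
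\[
|K^*_{b,g}(B\mid u)-K_{b,g}(B\mid u)|\le\frac{\epsilon}{1-\epsilon}\sup_vK_{b,g}(B\mid v)\le\frac{\epsilon}{\eta(1-\epsilon)}K_{b,g}(B\mid u)\le K_{b,g}(B\mid u).
\]

Define $p^*$ as follows. Draw $(D,A)$ from its original law, and draw $U$ according to \eqref{eq:pert}. Then, independently for each $b$, draw the potential values of the recorded outcomes from $K^*_{b,G}(\cdot\mid U)$. Assumption~\ref{as:exch} holds by construction. The recorded outcomes given $(D,A)$ have their original law, since $\Phi_{b,g}K^*_{b,g}=K_{b,g}$.

By \eqref{eq:pert}, the conditional mean of $\varphi(U,A)$ given $(D,A)$ under $p^*$ equals that of $\{\Phi_{A,G}\varphi(\cdot,A)\}(U)$ under the original law. Invertibility on $L^2(\nu)$ therefore preserves both completeness conditions. If $\Phi_{b,g}$ does not depend on $g$, equality of the $M$-marginals of $K_{b,O}$ and $K_{b,E}$ is preserved. Finally, $\mu_a^*=\Phi_{a,O}^{-1}\mu_a$, so $\theta_a^*=\E[(\Phi_{A,O}\Phi_{a,O}^{-1}\mu_a)(U)\mid O]$. This gives \eqref{eq:change}.
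\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
In each case we apply Lemma~\ref{lem:pert}, with $\varepsilon>0$ sufficiently small.

\emph{(a) and (b).} Choose a bounded $c$ with $\int c\,d\nu=0$ and $\int c\mu_a\,d\nu\ne0$. Let $\Delta=1$ in (a), and let $\Delta$ be the violating contrast in (b). For both $g$, set $L_{a,g}=0$ and $L_{1-a,g}(v,du)=\varepsilon\Delta(v)c(u)\nu(du)$. By \eqref{eq:change},
\[
\theta_a^*-\theta_a=\varepsilon\,\E[I(A=1-a)\Delta(U)\mid O]\int c\mu_a\,d\nu\ne0.
\]
In case (b), the law of $U$ given $(C,R=r,S)$ changes by
\[
\varepsilon c(u)\nu(du)\,\E[I(A=1-a)\Delta(U)\mid C,R=r,S].
\]
The last factor differs between $r=1$ and $r=0$ by $\pm\E[\delta\Delta\mid C,S]=0$. Hence balance is preserved.

\emph{(c).} Since $\mu_a\notin\operatorname{span}\{1,\rho\}$ in $L^1(\nu)$, there is a bounded $c$ with $\int c\,d\nu=\int c\rho\,d\nu=0$ and $\int c\mu_a\,d\nu\ne0$. Let $\varphi$ be the violating function, and set
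\[
L_{b,O}(v,du)=\varepsilon\varphi(v,b,O)c(u)\nu(du),\qquad L_{b,E}(v,du)=-\varepsilon\varphi(v,b,E)\rho(u)c(u)\nu(du).
\]
Assumption~\ref{as:shared} states that $p(du,G=E\mid Z)=\rho(u)p(du,G=O\mid Z)$. This identity also holds for $p^*$, because $-\E[I_E\varphi\mid Z]=\E[I_O\varphi\mid Z]$. By \eqref{eq:change},
\[
\theta_a^*-\theta_a=\varepsilon\,\E[I(A=1-a)\{\varphi(U,1-a,O)-\varphi(U,a,O)\}\mid O]\int c\mu_a\,d\nu+O(\varepsilon^2)\ne0.
\]

\emph{(d).} Put $d=\mu_a-\E_\nu[\mu_a\mid\rho]$, which is not almost surely zero, and put $c=\operatorname{sign}(d)-\E_\nu[\operatorname{sign}(d)\mid\rho]$. For both $g$, set
\[
L_{a,g}=0,\qquad L_{1-a,g}(v,du)=\varepsilon c(u)\,\nu(du\mid\rho=\rho(v)).
\]
After setting it to zero on a $\nu$-null set of $v$, this kernel has mass zero and is carried by $\{u:\rho(u)=\rho(v)\}$.

The given law has $\{Z,A\}\ind G\mid U$, so
\[
p(dv,A=b,G=E\mid Z)=\rho(v)\,p(dv,A=b,G=O\mid Z).
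\]
Apply $\Phi_{b,O}=\Phi_{b,E}$ and sum over $b$. Since these kernels preserve the value of $\rho$, we obtain $p^*(du,G=E\mid Z)=\rho(u)p^*(du,G=O\mid Z)$. This is Assumption~\ref{as:shared} for $p^*$. Assumption~\ref{as:chain} is preserved because it concerns only $V$. Finally, $L_{1-a,O}\mu_a=\varepsilon\E_\nu[\,|d|\mid\rho]$ is nonnegative and not almost surely zero. By \eqref{eq:change}, $\theta_a^*>\theta_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By linear independence of the laws of $M$, every function of $(U,A)$ equals $\E[r(M,A)\mid U,A]$ for some bounded $r$. With $\varphi_t=\E[r_t\mid U,A]$, system \eqref{eq:poly} is equivalent to
\begin{equation}\label{eq:lat}
\E[(tI_O-I_E)\varphi_t(U,A)\mid Z]=Q(t)\,p(G=O\mid Z).
\end{equation}
By Assumption~\ref{as:comp}, $\E[r_t\mid Z,A,G]=0$ if and only if $\varphi_t=0$. So the rank condition says that \eqref{eq:lat} has no nonzero solution with $\deg\varphi_t\le k-2$.

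If $\varphi_t$ does not depend on $A$, then \eqref{eq:shift} and linear independence of the laws of $Z$ given $U$ show that \eqref{eq:lat} is equivalent to
\begin{equation}\label{eq:free}
(t-\rho(u))\varphi_t(u)=Q(t),\qquad u=1,\ldots,k.
\end{equation}
In particular, $Q_0(t)=\prod_v(t-\rho(v))$ and $\varphi_t^0(u)=\prod_{v\ne u}(t-\rho(v))$ solve \eqref{eq:lat}. Representing the leading coefficient by the constant $1$ gives a normalized solution of \eqref{eq:poly}.

\emph{(a).} Suppose that $\rho(u)=\rho(v)$ for some $u\ne v$. Dividing $(\varphi_t^0,Q_0)$ by $t-\rho(u)$ would give a nonzero solution of degree $k-2$. Hence the roots of $Q_0$ are simple.

Two normalized solutions differ by a solution with $\deg r_t\le k-2$. Therefore every normalized solution has $\varphi_t=\varphi_t^0$ and $Q=Q_0$. Since $\varphi^0_{\rho(u)}(U)=Q_0'(\rho(u))I(U=u)$, formula \eqref{eq:post} follows.

This argument applies to every law in $\mathcal M_k$ with the given observed distribution. All such laws thus have the same distribution of $(U,Z,A,G)$, up to the labels of $U$. The law of $(M,Y)$ given $(Z,A=b,O)$ is
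\[
\sum_up(U=u\mid Z,A=b,O)\,K_{b,O}(\cdot\mid u).
\]
The weights are linearly independent functions of $Z$, by Assumption~\ref{as:comp}. So $K_{b,O}$ is identified, and Assumption~\ref{as:exch} gives the counterfactual laws.

\emph{(b).} Let $(\tilde\varphi_t,\tilde Q)$ be a nonzero solution of \eqref{eq:lat} with $\deg\tilde\varphi_t\le k-2$. Then $\deg\tilde Q\le k-1$. The function $\tilde\varphi_t$ must depend on $A$. Otherwise \eqref{eq:free} would give $\tilde Q$ the $k$ distinct roots $\rho(u)$, forcing $\tilde Q=0$ and $\tilde\varphi_t=0$.

For small $\varepsilon\ne0$, the monic polynomial $Q_\varepsilon=Q_0+\varepsilon\tilde Q$ has simple real roots $\rho_\varepsilon(u)$, which tend to $\rho(u)$ as $\varepsilon\to0$. Define the matrices
\begin{equation}\label{eq:Phi}
\Phi_b(v,u)=\frac{\varphi_t^0(v)+\varepsilon\tilde\varphi_t(v,b)}{Q_\varepsilon'(t)}\bigg|_{t=\rho_\varepsilon(u)}.
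\end{equation}
They tend to the identity. By Lagrange interpolation, each row sum equals the coefficient of $t^{k-1}$ in the numerator, which is one. Apply Lemma~\ref{lem:pert} with $\Phi_{b,g}=\Phi_b$.

Since \eqref{eq:lat} is linear, $(\varphi_t^0+\varepsilon\tilde\varphi_t,Q_\varepsilon)$ solves it. Evaluating at the root $t=\rho_\varepsilon(u)$ gives
\[
p^*(U=u,G=E\mid Z)=\rho_\varepsilon(u)\,p^*(U=u,G=O\mid Z).
\]
Thus $p^*$ satisfies Assumption~\ref{as:shared}. Linear independence of finitely many measures survives small changes in total variation, so $p^*\in\mathcal M_k$.

Let $K^M(\cdot\mid u)$ be the original law of $M^{(0)}$ given $(U=u,O)$. Under $p^*$, the law of $M^{(0)}$ given $(Z,A=1,O)$ is $\E[(\Phi_1\Phi_0^{-1}K^M)(\cdot\mid U)\mid Z,A=1,O]$. By Assumption~\ref{as:comp} and linear independence of the $K^M(\cdot\mid u)$, it equals the original law only if $\Phi_1=\Phi_0$. But $\tilde\varphi_t(\cdot,1)-\tilde\varphi_t(\cdot,0)$ is a nonzero vector polynomial of degree at most $k-2$, so it cannot vanish at all $k$ roots. Hence $\Phi_1\ne\Phi_0$.
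\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Define the $n_Z\times k$ matrices
\[
\Pi(z,u)=p(Z=z\mid U=u),\qquad B_g(z,u)=p(Z=z,U=u,A=1,G=g).
\]
Outside a null set, all design probabilities lie in $(0,1)$, $\Pi$ has rank $k$, and $\rho$ is injective. Fix such values of $\Pi$ and $p(u,g)$. The pair $(B_O,B_E)$ is then an invertible linear image of the treatment probabilities, and it ranges over an open box. Let $\Lambda$ be an $(n_Z-k)\times n_Z$ matrix whose kernel is the column space of $\Pi$.

Write a candidate solution of degree at most $k-2$ as $\varphi_t(u,b)=\alpha_t(u)+b\Delta_t(u)$. Multiplied by $p(Z=z)$, equation \eqref{eq:lat} becomes
\begin{equation}\label{eq:matrix}
\sum_u\Pi(z,u)\,p(u,O)\{(t-\rho(u))\alpha_t(u)-Q(t)\}+\{(tB_O-B_E)\Delta_t\}(z)=0.
\end{equation}
This implies
\begin{equation}\label{eq:pencil}
\Lambda(tB_O-B_E)\Delta_t=0\qquad\text{for all }t.
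\end{equation}
As shown in the proof of Theorem~\ref{thm:rank}(b), a nonzero solution of \eqref{eq:matrix} has $\Delta\ne0$.

Conversely, suppose that $\Delta$ has degree at most $k-2$ and solves \eqref{eq:pencil}. Then $(tB_O-B_E)\Delta_t=\Pi c_t$ for a vector polynomial $c_t$ of degree at most $k-1$. Choose $Q$ of degree at most $k-1$ with $Q(\rho(u))=c_{\rho(u)}(u)/p(u,O)$ for every $u$. Then
\[
\alpha_t(u)=\frac{Q(t)-c_t(u)/p(u,O)}{t-\rho(u)}
\]
is a polynomial of degree at most $k-2$, and \eqref{eq:matrix} holds. So the rank condition holds exactly when \eqref{eq:pencil} has no nonzero solution of degree at most $k-2$. In terms of coefficients, \eqref{eq:pencil} consists of $k(n_Z-k)$ homogeneous linear equations in $k(k-1)$ unknowns.

The exceptional sets below are semialgebraic, hence measurable, so Fubini's theorem applies to them.

\emph{(a).} Here $n_Z-k\ge k-1$. Since $\Lambda$ is surjective, there are real matrices $B_O,B_E$ for which the first $k-1$ rows of \eqref{eq:pencil} read $t\Delta_t(j)=\Delta_t(j+1)$, $j=1,\ldots,k-1$. Then $\Delta_t(k)=t^{k-1}\Delta_t(1)$, and the degree bound forces $\Delta=0$. Some minor of order $k(k-1)$ is therefore a nonzero polynomial in $(B_O,B_E)$. It is nonzero almost everywhere on the box.

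\emph{(b).} Here there are fewer equations than unknowns, so \eqref{eq:pencil} has a nonzero solution $\Delta$. The matrix $W(v,u)=\Delta_{\rho(u)}(v)/Q_0'(\rho(u))$ is nonzero, and the matrices in \eqref{eq:Phi} satisfy $\Phi_1-\Phi_0=\varepsilon W+o(\varepsilon)$. By \eqref{eq:change}, the resulting observationally equivalent laws in $\mathcal M_k$ have
\[
\theta_0^*-\theta_0=\varepsilon\,\ell^\top\mu_0+o(\varepsilon),\qquad \ell^\top=\mathbf 1^\top B_OW/p(G=O).
\]

We claim that, for almost all design parameters, $\Delta$ can be chosen so that $\ell\ne0$. Replace $B_O$ by $B_O+\Pi N$, where $N$ is a $k\times k$ matrix. This leaves \eqref{eq:pencil} unchanged, so the same $W$ can be used. Since $\mathbf 1^\top\Pi=\mathbf 1^\top$, it adds $\mathbf 1^\top NW$ to $\mathbf 1^\top B_OW$. As $W\ne0$, the sum vanishes only for a null set of $N$. Fubini's theorem proves the claim.

It follows that $\theta_{\rm ETT}$ is not identified when $\ell^\top\mu_0\ne0$. By \eqref{eq:change}, the first-order change in $\theta_{\rm ATE}$ is a linear form in $(\mu_0,\mu_1)$ that depends only on the design parameters. Its coefficient on $\mu_0$ is $-\ell\ne0$, so its kernel is a hyperplane. Outside that hyperplane, $\theta_{\rm ATE}$ is not identified.
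\end{proof}

\subsection{Proofs of Section \ref{sec:est}}

\begin{proof}[Proof of Proposition \ref{prop:est}]
We have $p(G=O)\theta_a=\E[I_Oh]$. By \eqref{eq:h}, the equation $\E[e(\zeta)\mid T]=0$ and linearity of $e$,
\[
\E[\hat\Psi]-\E[I_Oh]=\E[I_O(\hat h-h)]-\E[I_OI(A=a)\hat q(\hat h-h)]-\E[\hat\lambda\,e(\hat\zeta-\zeta)].
\]
Substituting \eqref{eq:adj} with $\zeta'=\hat\zeta-\zeta$ gives the bias identity.

Now condition on the data outside one fold. By this identity and the Cauchy--Schwarz inequality, the conditional mean of $\hat\Psi-\Psi$ is $o_p(n^{-1/2})$. The sum of $\hat\Psi_i-\Psi_i$ over the fold has conditional variance at most $n\|\hat\Psi-\Psi\|_2^2=o_p(n)$. Chebyshev's inequality gives $\sum_i(\hat\Psi_i-\Psi_i)=o_p(n^{1/2})$. Since $n^{-1}\sum_iI(G_i=O)\to p(G=O)$, we conclude that
\[
\sqrt n(\hat\theta_a-\theta_a)=\frac1{\sqrt n}\sum_{i=1}^n\frac{\Psi_i-I(G_i=O)\theta_a}{p(G=O)}+o_p(1).\qedhere
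\]
\end{proof}

\end{document}
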